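# Fair Matroid Submodular Maximization within One Element

Claude

*Autonomous unpublished manuscript*

## Abstract

In fair matroid monotone submodular maximization, one selects an independent set of high value that meets a lower and an upper quota for each of many disjoint groups. Under standard complexity assumptions, exact fairness rules out a constant approximation factor. Known constant-factor algorithms halve the lower quotas, meet them only in expectation or in aggregate, or require a constant number of groups.

We show that one element per group removes this obstacle. For every constant $\varepsilon>0$ and any number of groups, we give a $(1/2-\varepsilon)$-approximation that respects the matroid and all upper quotas and misses no lower quota by more than one element. Each group receives its full quota with probability at least $1-\varepsilon$. If some independent set exceeds every positive lower quota by one, we obtain the same ratio with no violation at all. This ratio matches the best published one for the problem without lower quotas.

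## 1 Introduction

Many selection tasks, such as choosing a committee or summarizing a dataset, ask for an independent set of a matroid that maximizes a monotone submodular function. When the elements belong to sensitive groups, a common fairness requirement is that the solution contain between $\ell_c$ and $u_c$ elements of each group, or *color*, $c$ [CHV18, EMNTT20]. The resulting problem is Fair Matroid Monotone Submodular Maximization (**FMMSM**) [EFNTT23]. Its special case $\ell_c=u_c=1$ includes submodular maximization over bipartite perfect matchings.

Without lower bounds, the feasible sets form an intersection of two matroids, and local search gives a $(1/2-\varepsilon)$-approximation [LSV10]. Lower bounds make the problem harder. El Halabi, Tarnawski, Norouzi-Fard and Vuong [ETNV24] and Mahabadi, Sarkar and Tarnawski [MST26] raised the question of whether a constant factor remains possible. The answer is negative.

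**Theorem 1.1** ([CRSVZ26, Theorem 6]). *Assume the projection games conjecture and $\mathrm{NP}\not\subseteq\bigcap_{\varepsilon>0}\mathrm{ZPTIME}(2^{n^\varepsilon})$. Then monotone submodular maximization over bipartite perfect matchings has no $\omega(\log\log n/\log n)$-approximation in quasi-polynomial time.*

The question that remains is how little fairness must be given up for a constant factor. The table lists the known polynomial-time answers. Here $S$ is the output, $V_c$ is the set of elements of color $c$, and $C$ is the number of colors.

| Work | Ratio | Lower bounds | Upper bounds |
|---|---|---|---|
| [EFNTT23] | $1/4-\varepsilon$ | $\lvert S\cap V_c\rvert\ge\lfloor \ell_c/2\rfloor$ | exact |
| [ETNV24] | $1-1/e$ | in expectation, deviation $O(\sqrt{\ell_c\log C})$ | in expectation |
| [MST26] | $0.499\,\varepsilon$ | $\mathbb E\lvert S\cap V_c\rvert\ge(1-\varepsilon)\ell_c$ | exact |
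| [CRSVZ26], constant $C$ | $1/2-\varepsilon$ | $\lvert S\cap V_c\rvert\ge(1-\varepsilon)\ell_c$ | exact |
| [CRSVZ26, BN26] | $\Omega(1/\log n)$ | exact | exact |
| **Theorem 1.2** | $1/2-\varepsilon$ | always $\ge\ell_c-1$, and $\ge\ell_c$ with probability $1-\varepsilon$ | exact |
| **Theorem 1.3**, with slack | $1/2-\varepsilon$ | exact | exact |

The ratio of [MST26] holds against the larger optimum that ignores the lower bounds, and against that benchmark a factor of order $\varepsilon$ is unavoidable. We compare to the best fair solution. Chekuri, Rohwedder, Singer, Vondrák and Zenklusen [CRSVZ26] also obtain the ratio $1/2-\varepsilon$ for common independent sets of $(1-\varepsilon)$ times the required size. That guarantee is aggregate and does not protect any particular group.

### 1.1 Our contributions

Our first result holds for every instance.

**Theorem 1.2** (informal version of Theorem 3.8). *For every constant $\varepsilon>0$ there is a polynomial-time algorithm for FMMSM whose output*

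- *is independent and satisfies all upper bounds,*
- *has at least $\ell_c-1$ elements of every color $c$,*
- *has, for each color $c$, at least $\ell_c$ elements of that color with probability at least $1-\varepsilon$,*
- *has value at least $(1/2-\varepsilon)\cdot\mathrm{OPT}$.*

Only the third guarantee is probabilistic. By Theorem 1.1, the violation of one element cannot be reduced to zero. The running time cannot be polynomial in $1/\varepsilon$ either, because for $\varepsilon<1/C$ one of the possible outputs is exactly fair.

Our second result shows that exact fairness is hard only when the lower bounds are on the verge of infeasibility.

**Theorem 1.3** (informal version of Theorem 3.7). *Suppose that some independent set has at least $\ell_c+1$ elements of every color with $\ell_c>0$. Then FMMSM has a polynomial-time $(1/2-\varepsilon)$-approximation that satisfies all constraints exactly.*

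The independent set in the hypothesis may violate the upper bounds and may have no value. The slack is additive, so one spare element suffices however large $\ell_c$ is. Any constant fractional slack suffices too. For comparison, the integrality gap of the multilinear relaxation of FMMSM is $\Omega(\sqrt n)$ [ETNV24], and we do not use that relaxation.

**Our techniques.** We run local search on fair solutions. A move is a directed cycle in an exchange graph whose nodes are the colors and a root. Its gain is a submodular reward for the added elements minus a linear charge for the removed ones. As in [CRSVZ26], a poor solution admits a cycle of positive gain, but this cycle may be long, and finding it is a submodular orienteering problem. The usual remedy is to cut long cycles into short paths [LSV10]. Here we cannot do that, since a cut may remove an element from a color that is at its lower bound.

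Slack provides additional structure. The difference between the optimum and the current solution can be perturbed into a circulation that sends a constant amount of flow from the root directly to *every* color. We show that in this situation long cycles can be found with only a $1-\varepsilon$ loss in reward.

We write a linear program over paths of constant length and join these paths by a random walk from the root. The danger is that the beginning of the walk makes its later elements redundant. We control this in two ways.

- At a node with little flow, the program rarely ends a path. Almost every path that starts there is thus taken immediately after the root, when nothing has been collected.
- At a node with much flow, the walk forgets its past. We prove that such a node has large effective conductance to the root, so a single walk uses only a small share of its flow. A walk that nevertheless destroys much of the later reward exposes a violated constraint of the program.

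The ellipsoid method then finds a good cycle. Theorem 1.2 follows by creating slack with one dummy element per color and using multiplicative weights to make every dummy rare.

**Paper organization.** Section 1.2 covers further related work, and Section 2 fixes notation. Section 3 contains the algorithms and their analysis. Section 4 discusses limitations and open questions.

### 1.2 Additional related work

Under a cardinality constraint, exact fairness is compatible with the ratio $1-1/e$ [CHV18]. For general matroids, [CRSVZ26] reduce exact FMMSM to submodular orienteering. That problem has a logarithmic approximation in quasi-polynomial time [CP05] and, by recent work of Belgi and Nutov [BN26], in polynomial time. Inamdar [Ina26] obtains the ratio $1-1/e-\varepsilon$ for exact FMMSM in time exponential in the solution size.

Rohwedder and Zenklusen [RZ26] combine randomized rounding of a path relaxation with round-or-cut for submodular orienteering, and we adopt this general scheme. Our cuts are related to the linearization of submodular functions by Nemhauser and Wolsey [NW81]. The new ingredient is the use of flow from the root and of effective conductance to replace the logarithmic loss by $1-\varepsilon$.

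## 2 Preliminaries

We write $t^+=\max(t,0)$ and $x(A)=\sum_{e\in A}x_e$. The indicator vector of $A$ is $\mathbf 1_A$.

**Submodular functions.** Throughout, $f:2^V\to\mathbb Q_{\ge0}$ is monotone and submodular, and $n=|V|$. We write $f(A\mid T)=f(A\cup T)-f(T)$. The function is given by a value oracle, and running times suppress polynomial factors in the bit length of its values and of other numerical data. Our algorithms may flip coins of rational bias.

**Fact 2.1.** *Order a set $A=\{e_1,\dots,e_k\}$, fix a set $T$, and let $w(e_i)=f(e_i\mid T\cup\{e_1,\dots,e_{i-1}\})$. Then $w(A')\le f(A'\mid T)$ for all $A'\subseteq A$, with equality when $A'$ is a prefix of the order.*

*Proof.* Expand $f(A'\mid T)$ as a telescoping sum and apply submodularity to each term. $\square$

**Matroids.** The matroid $\mathcal I\subseteq 2^V$ is given by an independence oracle. Its polytope is $P_{\mathcal I}=\operatorname{conv}\{\mathbf 1_J:J\in\mathcal I\}$. We need a standard exchange property.

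**Fact 2.2.** *For $S,J\in\mathcal I$ there is an injection $\psi$ from $\{o\in J\setminus S:S+o\notin\mathcal I\}$ to $S\setminus J$ such that $S-\psi(o)+o\in\mathcal I$ for all $o$ in its domain.*

*Proof.* Let $A$ be a subset of the domain, and let $A'$ consist of the elements of $S\setminus J$ that lie in the fundamental circuit in $S$ of some element of $A$. The independent set $A\cup(S\cap J)$ is spanned by $A'\cup(S\cap J)$, so $|A|\le|A'|$. Now apply Hall's theorem. $\square$

### 2.1 Fair Matroid Monotone Submodular Maximization (FMMSM)

The set $V$ is partitioned into nonempty colors $V_1,\dots,V_C$ with integer bounds $0\le\ell_c\le u_c$. A set $S$ is *feasible* if $S\in\mathcal I$ and $\ell_c\le|S\cap V_c|\le u_c$ for all $c$. We assume that a feasible set exists, and $\mathrm{OPT}$ is the largest value of one. We delete the colors with $u_c=0$, so from now on $u_c\ge1$.

**Lemma 2.3** ([EFNTT23, Appendix C]). *The convex hull of the indicator vectors of feasible sets is $\{x\in P_{\mathcal I}:\ell_c\le x(V_c)\le u_c\ \forall c\}$. A feasible set maximizing a given linear function can be found in polynomial time.*

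**Definition 2.4.** An instance has *slack* $\sigma\in(0,1]$ if some $x\in P_{\mathcal I}$ satisfies $x(V_c)\ge\ell_c+\sigma$ for every color with $\ell_c>0$.

## 3 Our algorithm

We first solve an abstract cycle-finding problem (Lemma 3.3), which is the main technical step. Section 3.1 applies it to local search, and Section 3.2 derives the main theorems.

**Definition 3.1.** A *reward graph* is a directed multigraph with a root $r$, at least one other node, and no loops at $r$. Each arc $a$ has a rational *price* $p(a)$ of either sign and at most one *label* from a finite set $X$. Arcs leaving $r$ have no label, and arcs with the same label have the same tail. We are also given a monotone submodular function $h:2^X\to\mathbb Q_{\ge0}$ with $h(\emptyset)=0$.

For a walk $W$, let $h(W)$ be the value of its set of labels. Let $p(W)$ and $|W|$ be its total price and its number of arcs, both counted with multiplicity. Define
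$$\operatorname{gain}(W)=h(W)+p(W).$$
Paths and cycles are directed and simple, so their labels are distinct. A closed walk $W$ splits into at most $|W|$ cycles. By subadditivity of $h$, their gains sum to at least $\operatorname{gain}(W)$.

**Definition 3.2.** Fix $\theta\in(0,1/3]$, $\delta\in(0,1]$, $N\ge1$ and $\gamma>0$. A *witness* is a nonnegative circulation $\varphi$ together with a set $O\subseteq X$ such that

- **(W1)** $\sum_a\varphi_a\le N$;
- **(W2)** every node $v\ne r$ receives at least $\delta$ flow on arcs from $r$ to $v$;
- **(W3)** the arcs with any given label carry total flow at most $1$, and at least $1-\theta$ if the label is in $O$;
- **(W4)** $(1-3\theta)h(O)+\sum_a\varphi_ap(a)\ge\gamma$.

**Lemma 3.3.** *Let $\eta=\gamma/(4N)$ and $M\ge\max(h(X),\gamma)$. There is a randomized algorithm that either returns a cycle of gain at least $\eta$ or correctly reports that no witness exists. On a graph of size $m$, its expected running time is $m^{O(\delta^{-2}\theta^{-5})}\cdot\operatorname{poly}(N,M/\gamma)$.*

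*Proof.* Set
$$k=\left\lceil\frac4{\delta\theta^2}\right\rceil,\qquad D=\frac{8k}{\theta^2},\qquad L=\left\lceil\frac{2D}{\delta\theta}\right\rceil .$$
Then $L=O(\delta^{-2}\theta^{-5})$ and $L\ge4k$.

**Direct tests.** We enumerate the cycles with at most $L$ arcs and return one of gain at least $\eta$ if there is one. We then use the Bellman–Ford algorithm to look for a cycle $\Gamma$ with $p(\Gamma)>\eta|\Gamma|$, which would also have gain at least $\eta$. If both tests fail, then all cycles with at most $L$ arcs have gain less than $\eta$, and
$$p(W)\le\eta|W|\quad\text{for every closed walk }W.\tag{1}$$

**The linear program.** A *root segment* is a single arc leaving $r$. An *inner segment* is a path with between $1$ and $L$ arcs, none of which leaves $r$. For each segment $\tau$ we have a flow variable $y_\tau\ge0$, and for each arc $a\in\tau$ a *credit* variable $z_{\tau,a}\ge0$. Let $Z$ be the sum of all credits. For $v\ne r$ define

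- $\operatorname{feed}(v)$, the total $y$-flow of root segments ending at $v$;
- $\operatorname{end}(v)$, the total $y$-flow of inner segments ending at $v$;
- $\operatorname{load}(v)$, the total $y$-flow of inner segments containing an arc into $v$.

Given a set $H$ of non-root nodes, split every segment at its interior nodes that lie in $H$. Call the resulting subpaths *$H$-pieces*. Pieces of different segments are regarded as distinct. For a piece $\pi$ of $\tau$, put $y_\pi=y_\tau$ and $z_\pi=\sum_{a\in\pi}z_{\tau,a}$. The constraints are:

- **(L1)** at every node, the segments starting there and the segments ending there have equal total flow;
- **(L2)** $\sum_\tau y_\tau|\tau|\le N$;
- **(L3)** $\operatorname{feed}(v)\ge\delta$ and $\operatorname{end}(v)\le\frac2L\operatorname{load}(v)$ for all $v\ne r$;
- **(L4)** $(1-2\theta)Z+\sum_\tau y_\tau p(\tau)\ge\gamma-\eta N$;
- **(L5)** for every $H$ and every $T\subseteq X$,
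$$\sum_{H\text{-pieces }\pi}\big(z_\pi-y_\pi h(\pi\mid T)\big)^+\le h(T).$$

Constraint (L5) says that a set $T$ can destroy at most $h(T)$ credit. It abbreviates a family of linear inequalities, one for each subset of the pieces. When it fails, the pieces with a positive term give a violated inequality.

**A witness makes the program feasible.** Let $(\varphi,O)$ be a witness. Order $O$, and let $O_{<o}$ be the set of labels preceding $o$. Put $\zeta(o)=h(o\mid O_{<o})$ for $o\in O$ and $\zeta(o)=0$ for other labels. The $\zeta$-value of an arc is that of its label, or $0$ if it has none. By (W3) and (W4),
$$\sum_a\varphi_a\big((1-2\theta)\zeta(a)+p(a)\big)\ge\gamma .\tag{2}$$

Decompose $\varphi$ into cycles with nonnegative weights. These weights sum to at most $N$. Discard the cycles that avoid $r$ and have at most $L$ arcs. By Fact 2.1 and the direct tests, each of them satisfies $(1-2\theta)\zeta(\Gamma)+p(\Gamma)\le\operatorname{gain}(\Gamma)<\eta$. The left side of (2) therefore drops by at most $\eta N$.

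Cut the remaining cycles into segments at random, as follows.

- If a cycle avoids $r$ and has $j>L$ arcs, cut it at a uniformly random node and then after every $L$ arcs, going around once. Each node is cut with probability $\lceil j/L\rceil/j\le2/L$.
- For a cycle $r,v_0,v_1,\dots,v_j,r$, make the first arc a root segment. Choose $i\in\{1,\dots,L\}$ uniformly and cut the remaining path at $v_i,v_{i+L},\dots$. Each of $v_1,\dots,v_j$ is cut with probability $1/L$, and no inner segment of this cycle enters $v_0$.

Let $y_\tau$ be the expected total weight of the cycles that produce $\tau$, and set $z_{\tau,a}=y_\tau\zeta(a)$. Constraints (L1)–(L4) follow from the construction.

For (L5), put $\zeta_T(o)=h(o\mid T\cup O_{<o})$ for $o\in O$ and $\zeta_T(o)=0$ otherwise. Then $\zeta_T\le\zeta$, and Fact 2.1 with monotonicity gives $h(\pi\mid T)\ge\zeta_T(\pi)$. Every label carries flow at most $1$, so the left side of (L5) is at most
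$$\sum_\pi y_\pi\big(\zeta(\pi)-\zeta_T(\pi)\big)\le\sum_{o\in O}\big(\zeta(o)-\zeta_T(o)\big)=h(O)-h(O\mid T)\le h(T).$$

It remains to give a procedure that, for any point $(y,z)$, finds either a violated constraint or a cycle of gain at least $\eta$.

**The random walk.** We first check nonnegativity and (L1)–(L4). Call a node $v\neq r$ *heavy* if $\operatorname{load}(v)\ge D$, and *light* otherwise. From now on $H$ is the set of heavy nodes, and a piece means an $H$-piece. We check (L5) for this $H$ with $T=\emptyset$ and with $T=X$. If all checks pass, then
$$z_\pi\le y_\pi h(\pi)\ \text{ for every piece }\pi,\qquad Z\le h(X)\le M.\tag{3}$$

View each piece as an arc from its first node to its last. By (L1), the values $y_\pi$ form a circulation. Let $d_v$ be its flow out of $v$. By (L2) and (L3), we have $\delta\le d_v\le N$ for all nodes, including $r$.

Consider the Markov chain that leaves $v$ along piece $\pi$ with probability $y_\pi/d_v$. The root reaches every node, and every arc in the support of a circulation lies on a cycle, so the chain is irreducible. The vector $d$ is an invariant measure for it.

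Let $W$ be an *excursion*: the closed walk obtained by running the chain from $r$ until its first return. Let $T$ be the set of labels of $W$. Write $\mathbb E^*=d_r\cdot\mathbb E$, and let $K_v$ be the number of departures from $v$ in the excursion of the chain. By the standard formula for invariant measures, $\mathbb E^*K_v=d_v$, and the number of uses of a piece $\pi$ has $\mathbb E^*$-value $y_\pi$. In particular,
$$\mathbb E^*|W|\le N,\qquad \mathbb E^*p(W)=\sum_\tau y_\tau p(\tau).\tag{4}$$

**Heavy nodes have large conductance.** For $v\ne r$, let $\rho_v$ be the probability that the chain started at $v$ reaches $r$ before returning to $v$. We claim that
$$d_v\rho_v\ge\frac1{2\theta^2}\quad\text{for every heavy }v.\tag{5}$$

Let $g(u)$ be the probability of reaching $v$ before $r$ from $u$, with $g(v)=1$ and $g(r)=0$. Sum over pieces $\pi$, writing $u$ for the first node of $\pi$ and $u'$ for the last. Flow conservation gives the usual Dirichlet identity
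$$\mathcal E:=\sum_\pi y_\pi\big(g(u)-g(u')\big)^2=2\sum_\pi y_\pi\,g(u)\big(g(u)-g(u')\big)=2d_v\rho_v .$$
The last equality holds because $g$ is harmonic outside $\{v,r\}$ and $g(r)=0$. We must show that $\mathcal E\ge1/\theta^2$.

If more than $k$ nodes have $g>1/2$, the root segments into them already contribute at least $k\delta/4\ge1/\theta^2$.

Otherwise, let $1=t_1>\dots>t_j$ be the values of $g$ above $1/2$, so that $j\le k$. Put $t_{j+1}=1/2$ and $U_i=\{u:g(u)\ge t_i\}$ for $i\le j$. Each $U_i$ contains $v$, avoids $r$, and has at most $k$ nodes.

Fix $i$, and let $u\in U_i$ have maximum load. Then $u$ is heavy. By (L3), the inner segments ending in $U_i$ have total flow at most $\frac{2k}L\operatorname{load}(u)\le\frac12\operatorname{load}(u)$. Hence inner segments of total flow at least $D/2$ enter $u$ and end outside $U_i$. Each of them is split at $u$, and so has a piece from $U_i$ to its complement. Thus the pieces leaving $U_i$ carry flow at least $D/2$.

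If a piece leaves $U_i$ for all $i$ in an index set $I$, then $g$ drops along it by at least $\sum_{i\in I}(t_i-t_{i+1})$. The square of this drop is at least $\sum_{i\in I}(t_i-t_{i+1})^2$. By the Cauchy–Schwarz inequality,
$$\mathcal E\ge\frac D2\sum_{i=1}^j(t_i-t_{i+1})^2\ge\frac D{8k}=\frac1{\theta^2}.$$
This proves (5).

**The expected reward.** For a node $v$ and a set $T'\subseteq X$, define
$$Z_v=\sum_{\pi\text{ leaving }v}z_\pi,\qquad \Delta_v(T')=\sum_{\pi\text{ leaving }v}\big(z_\pi-y_\pi h(\pi\mid T')\big)^+,\qquad \Delta=\sum_v\Delta_v .$$
The function $\Delta_v$ is nondecreasing and bounded by $Z_v$. By (3), it vanishes at $\emptyset$. We claim that
$$\mathbb E^*\big[h(T)+\theta\Delta(T)\big]\ge(1-\theta)Z.\tag{6}$$

Suppose that the excursion is at $v$ and has collected the labels $T'$ so far. The conditional expectation of the increase of $h$ in the next step is
$$\sum_{\pi\text{ leaving }v}\frac{y_\pi}{d_v}h(\pi\mid T')\ge\frac{Z_v-\Delta_v(T')}{d_v}.$$
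Sum over the steps and use $\mathbb E^*K_v=d_v$. This gives
$$\mathbb E^*h(T)\ge Z-\sum_v\mathbb E^*\Lambda_v,$$
where $\Lambda_v$ is the sum of $\Delta_v(T')/d_v$ over the departures from $v$. We bound these losses separately.

*The root.* The only departure from $r$ has $T'=\emptyset$, so $\Lambda_r=0$.

*A light node $v$.* A piece ending at $v$ is either a root segment or the last piece of an inner segment. After a root segment we have $T'=\emptyset$, and there is no loss. The number of other arrivals has $\mathbb E^*$-value $\operatorname{end}(v)\le2D/L$. Therefore
$$\mathbb E^*\Lambda_v\le\frac{2D}L\cdot\frac{Z_v}\delta\le\theta Z_v .$$

*A heavy node $v$.* We have $T'\subseteq T$ at every departure. Using $t\le\theta+t^2/(4\theta)$ with $t=K_v/d_v$, we get
$$\Lambda_v\le\frac{K_v}{d_v}\Delta_v(T)\le\theta\Delta_v(T)+\frac{K_v^2}{4\theta d_v^2}Z_v .$$
Conditioned on $K_v\ge1$, the variable $K_v$ is geometric with parameter $\rho_v$. So $\mathbb E^*K_v^2\le(2/\rho_v)\,\mathbb E^*K_v=2d_v/\rho_v$. By (5),
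$$\mathbb E^*\Lambda_v\le\theta\,\mathbb E^*\Delta_v(T)+\frac{Z_v}{2\theta d_v\rho_v}\le\theta\,\mathbb E^*\Delta_v(T)+\theta Z_v .$$
Adding these bounds proves (6).

**Rounding or cutting.** Sample an excursion and split it into cycles. Call it *useful* if one of these cycles has gain at least $\eta$, or if $\Delta(T)>h(T)$. In the second case, (L5) is violated for $H$ and $T$. Consider
$$Y=\frac{h(T)+\theta\Delta(T)}{1+\theta}+p(W)-\eta|W| .$$
By (1) and (3), we always have $Y\le M$. If the excursion is not useful, then $Y\le\operatorname{gain}(W)-\eta|W|\le0$. On the other hand, (4), (6) and (L4) give
$$\mathbb E^*Y\ge(1-2\theta)Z+\sum_\tau y_\tau p(\tau)-\eta N\ge\gamma-2\eta N=\frac\gamma2 .$$
Since $d_r\le N$, an excursion is useful with probability at least $\gamma/(2NM)$. Its expected length is at most $N/\delta$ by (4). By Wald's identity, sampling until the first useful excursion takes expected polynomial time.

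Finally, run the ellipsoid method for the nonemptiness problem of rational polyhedra [GLS88, Chapter 6] on (L1)–(L5), with this procedure in place of the separation oracle. Stop as soon as a cycle of gain at least $\eta$ appears. The program has $m^{O(L)}$ variables, and each inequality has encoding length polynomial in that number and in the bit length of the data. So the number of calls is polynomial in the same quantities.

The procedure never accepts a point, and every inequality it returns belongs to the program. If no cycle is returned, the method therefore certifies that the program is infeasible. In that case no witness exists. $\square$

### 3.1 Local search

We allow nonnegative element costs $b\in\mathbb Q_{\ge0}^V$, which will be needed for Theorem 1.2. Let $\Phi(S)=f(S)-b(S)$.

Fix a feasible set $S$. Order it, and let $w(s)$ be the marginal value of $s\in S$ with respect to its predecessors. Then $w\ge0$ and $w(S)=f(S)-f(\emptyset)$. Write $c(e)$ for the color of $e$.

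The *exchange graph* of $S$ is a reward graph whose nodes are $r$ and the colors. It has $X=V\setminus S$ and $h(T)=f(T\mid S)$. Its arcs are the following, where $o\in V\setminus S$ and $s\in S$.

| Type | Arc | Present if | Label | Price |
|---|---|---|---|---|
| swap | $c(o)\to c(s)$ | $S-s+o\in\mathcal I$ | $o$ | $b(s)-w(s)-b(o)$ |
| insertion | $c(o)\to r$ | $S+o\in\mathcal I$ | $o$ | $-b(o)$ |
| deletion | $r\to c(s)$ | always | none | $b(s)-w(s)$ |
| up | $r\to c$ | $\lvert S\cap V_c\rvert<u_c$ | none | $0$ |
| down | $c\to r$ | $\lvert S\cap V_c\rvert>\ell_c$ or $\ell_c=0$ | none | $0$ |

Swap and insertion arcs *add* $o$. Swap and deletion arcs *remove* $s$.

The exchanges along a cycle need not be simultaneously valid in the matroid. Linear optimization takes care of this.

**Lemma 3.4.** *Given a cycle $\Gamma$ of positive gain in the exchange graph of $S$, we can find in polynomial time a feasible set $S'$ with $\Phi(S')\ge\Phi(S)+\operatorname{gain}(\Gamma)/(n+1)$.*

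*Proof.* Let $A^+$ and $A^-$ be the sets of elements added and removed by $\Gamma$. Each color is entered and left at most once, so no element occurs twice. Put
$$y=\mathbf 1_S+\frac{\mathbf 1_{A^+}-\mathbf 1_{A^-}}{|\Gamma|}.$$
Applying any single arc of $\Gamma$ to $S$ gives an independent set. The vector $y$ is the average of these sets, so $y\in P_{\mathcal I}$.

For each color $c$, the difference $y(V_c)-|S\cap V_c|$ is $0$ or $\pm1/|\Gamma|$. If it is positive, then $\Gamma$ enters $c$ by an up arc, so $|S\cap V_c|<u_c$. If it is negative, then $\Gamma$ removes an element of color $c$ and leaves by a down arc, so $|S\cap V_c|>\ell_c$. By Lemma 2.3, $y$ is a convex combination of feasible subsets of $S\cup A^+$.

Append $A^+$ to the order of $S$ and extend $w$ accordingly, so that $w(A^+)=h(A^+)$. Then
$$(w-b)\cdot y=(w-b)(S)+\operatorname{gain}(\Gamma)/|\Gamma| .$$
Use Lemma 2.3 to find a feasible set $S'\subseteq S\cup A^+$ maximizing $w-b$. By Fact 2.1,
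$$\Phi(S')\ge f(\emptyset)+(w-b)(S')\ge f(\emptyset)+(w-b)\cdot y=\Phi(S)+\operatorname{gain}(\Gamma)/|\Gamma| .$$
Since $|\Gamma|\le n+1$, the lemma follows. $\square$

The next lemma is the only place where the local search uses slack.

**Lemma 3.5.** *Suppose the instance has slack $\sigma$, and let $\theta\in(0,1/3]$. For every feasible set $O$, the exchange graph of $S$ has a circulation $\varphi$ such that $(\varphi,O\setminus S)$ satisfies (W1)–(W3) with $N=4n$ and $\delta=\theta\sigma$, and*
$$\sum_a\varphi_ap(a)\ge b(S)-b(O)-\theta b(V)-(1+\theta)f(S).$$

*Proof.* Take $x\in P_{\mathcal I}$ as in Definition 2.4. By decreasing coordinates, we may assume that $x(V_c)=\ell_c+\sigma$ when $\ell_c>0$, and $x(V_c)=0$ when $\ell_c=0$. Let
$$q=(1-\theta)\mathbf 1_O+\theta x\in P_{\mathcal I}.$$

For an independent set $J$, Fact 2.2 gives at most $n$ swap, insertion and deletion arcs that add each element of $J\setminus S$ once and remove each element of $S\setminus J$ once. Write $q$ as a convex combination of independent sets, and let $\varphi^0$ be the corresponding combination of these arc sets.

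In $\varphi^0$, each $o\notin S$ is added with flow $q_o$, and each $s\in S$ is removed with flow $1-q_s$. This gives (W3). The total price of $\varphi^0$ is
$$b(S)-b\cdot q-\sum_{s\in S}w(s)(1-q_s)\ \ge\ b(S)-b(O)-\theta b(V)-f(S).$$

At color $c$, the outflow of $\varphi^0$ exceeds its inflow by $\xi_c=q(V_c)-|S\cap V_c|$. We restore conservation by sending $t_c=\max(\xi_c,\theta\sigma)$ additional flow from $r$ to $c$ and $t_c-\xi_c$ from $c$ to $r$. This gives (W2). We check that suitable arcs exist.

- The flow from $c$ to $r$ uses the down arc. If that arc is absent, then $|S\cap V_c|=\ell_c>0$. Hence $\xi_c\ge(1-\theta)\ell_c+\theta(\ell_c+\sigma)-\ell_c=\theta\sigma$, and no flow is needed.
- The flow from $r$ to $c$ uses the up arc. If that arc is absent, then $|S\cap V_c|=u_c\ge1$. Hence $\xi_c\le(1-\theta)u_c+\theta(u_c+\sigma)-u_c=\theta\sigma$, and $t_c=\theta\sigma$. We send this flow along the deletion arc of any one element of $S\cap V_c$.

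The extra flow on deletion arcs has total price at least $-\theta\sigma w(S)\ge-\theta f(S)$. The extra flow at color $c$ is at most $|\xi_c|+2$, and $\sum_c|\xi_c|\le n$. So the total flow is at most $4n$, which is (W1). $\square$

**Theorem 3.6.** *Given an instance with slack $\sigma$, costs $b\ge0$ and $\varepsilon\in(0,1)$, Algorithm 1 runs in expected time $n^{O(\sigma^{-2}\varepsilon^{-7})}$. It returns a feasible set $S$ such that every feasible set $O$ satisfies*
$$2f(S)-b(S)\ \ge\ (1-\varepsilon)f(O)-b(O)-\varepsilon b(V)-\varepsilon f(V)/n .$$

> **Algorithm 1: Local search with long cycles**
>
> 1. Set $\theta=\varepsilon/3$, $\delta=\theta\sigma$, $N=4n$, $M=f(V)+b(V)$ and $\gamma=\theta M/n$.
> 2. Find any feasible set $S$. If $M=0$, return it.
> 3. Apply Lemma 3.3 to the exchange graph of $S$. If it reports that no witness exists, return $S$.
> 4. Otherwise, use the returned cycle to improve $S$ by Lemma 3.4, and go to Step 3.

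*Proof.* The case $M=0$ is trivial. Otherwise, $\Phi$ takes values in an interval of length $M$, and each iteration increases it by at least $\gamma/(16n(n+1))$. There are thus $O(n^3/\varepsilon)$ iterations. The exchange graph has size $O(n^2)$, so Lemma 3.3 gives the running time.

At termination, the circulation of Lemma 3.5 must fail (W4). Since $h(O\setminus S)\ge f(O)-f(S)$, this means that
$$(1-3\theta)\big(f(O)-f(S)\big)+b(S)-b(O)-\theta b(V)-(1+\theta)f(S)<\gamma .$$
The coefficient of $f(S)$ on the left is $-(2-2\theta)$. Therefore
$$2f(S)-b(S)\ge(1-3\theta)f(O)-b(O)-\theta b(V)-\gamma .$$
Substituting the values of $\theta$ and $\gamma$ finishes the proof. $\square$

### 3.2 The main theorems

**Theorem 3.7.** *Given an instance of FMMSM with slack $\sigma$ and $\varepsilon\in(0,1/2)$, we can find a feasible set of value at least $(1/2-\varepsilon)\mathrm{OPT}$ in expected time $n^{O(\sigma^{-2}\varepsilon^{-7})}$.*

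*Proof.* Delete the loops of the matroid. This changes neither the feasible sets nor the slack.

Every remaining element $e$ lies in a feasible set. To see this, take the point $x$ of Definition 2.4 and mix it with $\mathbf 1_{\{e\}}$, using a positive weight small enough to preserve the lower bounds. Then scale each color that exceeds $u_c$ down to exactly $u_c\ge1$. The resulting point has a positive $e$-coordinate and lies in the polytope of Lemma 2.3.

It follows that $f(\{e\})\le\mathrm{OPT}$ for all $e$, and so $f(V)\le n\cdot\mathrm{OPT}$. Theorem 3.6 with $b=0$ now gives $2f(S)\ge(1-2\varepsilon)\mathrm{OPT}$. $\square$

We now remove the slack assumption. A uniformly random member of the list below has the properties stated in Theorem 1.2.

**Theorem 3.8.** *Given any instance of FMMSM and $\varepsilon\in(0,1/2)$, we can find in expected time $n^{O(\varepsilon^{-14})}$ a list of $R=\lceil4\log_2(2C)/\varepsilon\rceil$ independent sets $S_1,\dots,S_R$ such that*

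- *$\ell_c-1\le|S_t\cap V_c|\le u_c$ for every $t$ and every color $c$;*
- *for every color $c$, at most $\varepsilon R$ indices $t$ have $|S_t\cap V_c|<\ell_c$;*
- *$f(S_t)\ge(1/2-\varepsilon)\mathrm{OPT}$ for every $t$.*

*Proof.* Let $O$ be an optimal set. Suppose first that we know a number $G$ with $0<G\le\mathrm{OPT}$.

**Creating slack.** Add a dummy element $e_c$ to each color $c$, and keep the bounds unchanged. In the extended instance, a set $S$ is independent if $S\cap V\in\mathcal I$. Its value is
$$\hat f(S)=\min\big(f(S\cap V),G\big),$$
which is again monotone and submodular. The set $O$ is still feasible. Together with all dummies, it shows that the extended instance has slack $1$.

If $S$ is feasible in the extended instance, then $S\cap V$ is independent and satisfies the first item of the theorem. Moreover, $S\cap V$ can miss the lower bound of $c$ only if $e_c\in S$.

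**Avoiding the dummies on average.** Let $\mu$ be a probability distribution on the colors. Give $e_c$ the cost $b(e_c)=4G\mu_c/\varepsilon$, and give the original elements cost zero. Apply Theorem 3.6 with accuracy $\varepsilon'=\varepsilon^2/6$. We have $\hat f(O)=G$, $b(O)=0$ and $\hat f\le G$, and the total cost is $4G/\varepsilon$. The output $S$ therefore satisfies
$$2\hat f(S)-b(S)\ge(1-2\varepsilon')G-\frac{4\varepsilon'G}\varepsilon\ge(1-\varepsilon)G .$$
Since $b(S)\ge0$ and $\hat f(S)\le G$, this implies both
$$f(S\cap V)\ge\frac{1-\varepsilon}2\,G\qquad\text{and}\qquad\sum_{c:\,e_c\in S}\mu_c\le\frac{\varepsilon(1+\varepsilon)}4\le\frac\varepsilon2 .\tag{7}$$

**Avoiding each dummy.** We use multiplicative weights [AHK12]. Start with weight $1$ on every color. In round $t$, let $\mu$ be proportional to the current weights and compute $S$ as above. Record $S_t=S\cap V$, and double the weight of each color whose dummy lies in $S$.

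By (7), each round multiplies the total weight by at most $1+\varepsilon/2$. The number of rounds in which any fixed dummy is used is thus at most
$$\log_2C+R\log_2(1+\varepsilon/2)\le\frac{\varepsilon R}4+\frac{3\varepsilon R}4=\varepsilon R .$$
This gives the second item.

**Choosing $G$.** By Lemma 2.3 we can determine which elements lie in some feasible set. Let $\beta$ be the largest value $f(\{e\})$ among them. If there are no such elements, or if $\beta=0$, every feasible set is optimal and we return $R$ copies of one. Otherwise $\beta\le\mathrm{OPT}\le n\beta$.

Run the procedure for each $G=\beta(1+\varepsilon)^i\le n\beta$ with $i\ge0$. The first item holds for every $G$. Accept a list if it satisfies the second item and all its sets have value at least $(1-\varepsilon)G/2$. Return the accepted list with the largest $G$.

Every $G\le\mathrm{OPT}$ is accepted, so the chosen value is at least $\mathrm{OPT}/(1+\varepsilon)$. All returned sets then have value at least
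$$\frac{1-\varepsilon}{2(1+\varepsilon)}\,\mathrm{OPT}\ge\Big(\frac12-\varepsilon\Big)\mathrm{OPT}.$$
We made polynomially many calls to Theorem 3.6, each with $\sigma=1$ and accuracy $\varepsilon^2/6$. This gives the running time. $\square$

## 4 Conclusion, limitations, and future work

We have shown that lower quotas can be added to submodular maximization over a matroid and upper quotas while keeping the ratio $1/2-\varepsilon$. The price is at most one element per group, and each group pays it only with probability $\varepsilon$. If the matroid leaves room for one extra element per group, there is no price. In view of Theorem 1.1, the worst-case violation for general instances is the smallest possible for a constant-factor algorithm.

The results are theoretical. The exponents in our running times are large, and we report no experiments. Some superpolynomial dependence on $1/\varepsilon$ is necessary, but ours is probably far from optimal. A fast combinatorial replacement for Lemma 3.3 would be valuable.

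We do not claim that $1/2$ is the optimal ratio. Improving it would require a better algorithm for submodular bipartite matching, which is a special case without lower bounds. Our analysis also relies on monotone objectives and disjoint groups. It remains open whether one spare element per group gives similar guarantees for non-monotone objectives.
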